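\documentclass[english]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\htr}[1]{\widehat h^{#1}_{\mathrm{tr}}}
\newcommand{\HBC}{H^{1,1}_{\mathrm{BC}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\DNS}{DNS}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title{Morse integrals along divisors and subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

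\begin{document}

\begin{abstract}
Demailly's transcendental cohomology functions assign to a $(1,1)$-class on a compact complex manifold the infimum of its Morse integrals of a given index. We prove that in every degree they are locally Lipschitz along classes of divisors, hence on the N\'eron--Severi space of a projective manifold. We also show that non-vanishing in degree zero and the positive volume property are inherited by subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. For a real $(1,1)$-form $u$, let $X(u,q)$ be the open set where $u$ has signature $(n-q,q)$. The holomorphic Morse inequalities \cite{Dem85} bound the growth of $h^q(X,L^{\otimes k})$ by an integral over $X(u,q)$, where $u$ is any curvature form of the line bundle $L$. Optimising over $u$ leads to Demailly's transcendental asymptotic cohomology functions \cite[Thm.1.12]{Dem10}
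$$
\htr{q}(X,\alpha)=\inf_{u\in\alpha}\int_{X(u,q)}(-1)^q u^n, \qquad \alpha\in \HBC(X,\R).
$$
They are modelled on the functions $\widehat h^q$ on the N\'eron--Severi space $\NS_\R(X)$, which record the leading term of $n!\,h^q(X,L^{\otimes k})$. Let $\DNS_\R(X)\subset\NS_\R(X)$ be the span of the classes of divisors. The basic property of $\widehat h^q$ is its continuity:

\begin{thm}\cite{Kur06}, \cite[Thm.1.8]{Dem10}\label{theorem-kuronya}
For every $q$, the function $\widehat h^q$ is locally Lipschitz on $\DNS_\R(X)$.
\end{thm}

One has $\widehat h^q\leq\htr{q}$ on $\NS_\R(X)$, and Demailly asked whether equality holds \cite[Question 1.13]{Dem10}. He proved this on projective manifolds for $q=0$, and on projective surfaces for all $q$ \cite{Dem11}. Being an infimum of continuous functions, $\htr{q}$ is upper semicontinuous. To our knowledge its continuity was open for $n\geq 3$ and $0<q<n$, even on the N\'eron--Severi space of a projective manifold. We prove the transcendental version of Theorem \ref{theorem-kuronya}, with an optimal constant.

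Fix a Hermitian metric $\omega$. Let $\|\alpha\|$ be the infimum of the numbers $A$ such that $-A\omega\leq u\leq A\omega$ for some $u\in\alpha$. For an $\R$-divisor $D=\sum a_jD_j$ with prime components $D_j$, set $\mass(D)=\sum|a_j|\int_{D_j}\omega^{n-1}$.

\begin{thm}\label{theorem-main}
Let $X$ be a compact complex manifold of dimension $n$. Let $\alpha,\beta\in\HBC(X,\R)$ be such that $\beta-\alpha$ is the class of an $\R$-divisor $D$. Then for every $q$ we have
$$
|\htr{q}(X,\beta)-\htr{q}(X,\alpha)|\leq n\,\max(\|\alpha\|,\|\beta\|)^{n-1}\mass(D).
$$
In particular $\htr{q}$ is locally Lipschitz on every translate of $\DNS_\R(X)$. If $X$ is projective, it is locally Lipschitz on $\NS_\R(X)$, and on all of $H^{1,1}(X,\R)$ if moreover $H^2(X,\sO_X)=0$.
\end{thm}

Thus on a projective manifold the equality $\widehat h^q=\htr{q}$ defines a closed cone, and Demailly's question for real classes reduces to the case of line bundles.

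The difficulty is that a nearly optimal form $u$ can have some huge and some tiny eigenvalues, so a small perturbation may change its Morse integral by a large amount. We therefore concentrate the perturbation near $D$, after replacing $u$ there by a form of our choice. The concentration is a computation from \cite[\S 3]{Dem10}. The replacement uses a logarithmic cut-off, as in the proof of invariance under modifications in \cite{Dem11}. Together they give an analogue of the long exact sequence of a divisor (Proposition \ref{proposition-sequence}). Closedness of $u$ plays no role in these arguments.

In degree zero the expected value of $\htr{0}$ is the volume $\Vol(\alpha)$. It is defined as the supremum of the Monge--Amp\`ere masses of the K\"ahler currents with analytic singularities in $\alpha$, and as zero if there are none. One always has $\Vol\leq\htr{0}$ \cite[Thm.1.18]{Dem10}.

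\begin{question}\cite[(3.1)]{Dem10}\label{question-volume}
Does the formula $\Vol=\htr{0}$ hold on every compact complex manifold?
\end{question}

On K\"ahler manifolds, and hence on manifolds in Fujiki's class $\sC$, the formula follows from Tosatti's transcendental Morse inequality \cite{Tos26}; see \cite{KT21} for earlier work in the non-K\"ahler case. A manifold outside $\sC$ has no K\"ahler currents \cite{DP04}, so there the question is whether $\htr{0}$ vanishes identically. Subvarieties of manifolds in $\sC$ are again in $\sC$. A positive answer would therefore imply the following statement, which we prove unconditionally.

\begin{thm}\label{theorem-subvariety}
Let $X$ be a compact complex manifold such that $\htr{0}(X,\alpha)>0$ for some class $\alpha$. Let $Y$ be a resolution of an irreducible subvariety of $X$ of positive dimension. Then $\htr{0}(Y,\beta)>0$ for some class $\beta\in\HBC(Y,\R)$.
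\end{thm}

One cannot simply restrict $\alpha$, since it may vanish on the subvariety. The proof uses Hermite--Einstein metrics on the graded pieces of the normal bundle. It gives new cases of the volume formula in all dimensions:

\begin{cor}\label{corollary-volume}
Let $X$ be a compact complex manifold, and let $Z\subset X$ be an irreducible subvariety that is not in the class $\sC$. If $\Vol=\htr{0}$ on a resolution of $Z$, then $\Vol=\htr{0}=0$ on $X$. This applies whenever $X$ contains a surface that is not in the class $\sC$.
\end{cor}

Following \cite{GL22, BGL24}, a Hermitian manifold has the \emph{bounded mass property} if the volumes of the Hermitian metrics $\omega+dd^c\varphi$ are bounded above, and the \emph{positive volume property} if they are bounded away from zero. Both properties are independent of $\omega$ and bimeromorphically invariant \cite[Thm.A]{GL22}. The first one can fail \cite{XZ26}, and it passes to submanifolds by a theorem of Angella, Guedj and Lu \cite[Thm.A]{AGL23}. We obtain the counterpart of their theorem:

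\begin{proposition}\label{proposition-positive-volume}
If $X$ has the positive volume property, then so does every closed submanifold of $X$, and every resolution of an irreducible subvariety of $X$.
\end{proposition}

We do not settle Question \ref{question-volume} in general. Nor do we know whether $\htr{q}$ is continuous in directions outside $\DNS_\R(X)$ when $0<q<n$.

\section{Notation and terminology}

Manifolds are connected, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Curvature forms are normalised so that they represent Chern classes. A \emph{form} is a smooth real $(1,1)$-form, not necessarily closed, and $\|u\|$ is the least $A$ with $-A\omega\leq u\leq A\omega$.

For a form $u$, let $[u]_q$ be the non-negative top degree form that equals $(-1)^qu^n$ on $X(u,q)$ and vanishes elsewhere. It is a continuous function of the value of $u$, because the signature only changes where $u^n=0$. We set
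$$
M_q(u)=\int_X[u]_q,\qquad m_q(X,u)=\inf_{\varphi\in C^\infty(X,\R)}M_q(u+dd^c\varphi).
$$
Both numbers are zero if $q<0$ or $q>n$. If $u$ is closed, then $m_q(X,u)=\htr{q}(X,\{u\})$. We call $X$ \emph{Morse-null} if $\htr{0}(X,\cdot)$ vanishes identically. A curve is never Morse-null.

Let $n\geq2$. A Hermitian metric $\gamma$ is Gauduchon if $dd^c\gamma^{n-1}=0$. Every conformal class contains a Gauduchon metric \cite{Gau77}. For such a metric the equation $dd^c\varphi\wedge\gamma^{n-1}=f$ has a smooth solution for every smooth top degree form $f$ of integral zero. Every strictly positive $(n-1,n-1)$-form $\Omega$ equals $\gamma^{n-1}$ for a unique Hermitian metric $\gamma$ \cite{Mic82}. In local coordinates $\gamma^n$ is a constant multiple of $(\det\Omega)^{1/(n-1)}$, so it increases with $\Omega$.

We use embedded resolution and elimination of indeterminacies by blow-ups with smooth centres \cite{Hir75, BM97}. For a vector bundle $V$ we denote by $P(V)$ the bundle of lines in $V$.

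\section{Morse integrals near a divisor}

Let $D$ be a non-zero effective divisor on a compact manifold $X$, with arbitrary singularities. Fix a smooth metric on $\sO_X(D)$ with curvature form $\Theta$, and set $t=\log|\sigma|^2$, where $\sigma$ is the canonical section. Thus $dd^ct=[D]-\Theta$. For $R\geq0$ we consider the form
$$
\Theta_R=\Theta+dd^c\log(|\sigma|^2+e^{-R}).
$$
Writing $\rho(x)=\log(1+e^x)$, we have on $X\setminus D$
\begin{equation}\label{equation-theta}
\Theta_R=a_R\Theta+r_R,\qquad a_R=1-\rho'(t+R),\qquad r_R=\rho''(t+R)\,dt\wedge d^ct.
\end{equation}
The function $a_R=e^{-R}/(|\sigma|^2+e^{-R})$ is smooth on $X$ with values in $[0,1]$. Hence $r_R$ extends to a smooth semipositive form of rank at most one. When $R\to\infty$, the forms $\Theta_R$ tend to zero uniformly on compact subsets of $X\setminus D$.

\begin{lemma}\label{lemma-slab}
We have $\lim_{R\to\infty}\int_Xr_R\wedge\omega^{n-1}=\mass(D)$. Moreover there is a constant $C$ such that
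$$
\int_{\{-R-1\leq t\leq-R\}}|\partial t|^2\,\omega^n\leq C\qquad\mbox{for all } R\geq0.
$$
\end{lemma}

\begin{proof}
The functions $\log(|\sigma|^2+e^{-R})$ decrease to $t$, so $\Theta_R$ converges weakly to $[D]$. By dominated convergence $a_R\Theta$ tends to zero in $L^1$. This proves the first statement. In particular the integrals $\int_Xr_R\wedge\omega^{n-1}$ are bounded for $R\geq0$. The second statement follows since $\rho''$ has a positive lower bound on $[-1,0]$.
\end{proof}

The next statement says that the potential can be prescribed near $D$ at an arbitrarily small cost.

\begin{proposition}\label{proposition-cutoff}
Let $u$ be a form, let $\varphi,\psi\in C^\infty(X,\R)$ and let $\epsilon>0$. There exists $\varphi'\in C^\infty(X,\R)$ such that $\varphi'=\psi$ in a neighbourhood of $D$ and
$$
|M_q(u+dd^c\varphi')-M_q(u+dd^c\varphi)|<\epsilon\qquad\mbox{for all }q.
$$
\end{proposition}

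\begin{proof}
Replacing $u$ by $u+dd^c\varphi$ and $\psi$ by $\psi-\varphi$, we can assume that $\varphi=0$. Let $\chi:\R\to[0,1]$ be a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For an integer $N\geq1$ set
$$
\psi_N=\chi(-t/N)\,\psi.
$$
This function is smooth on $X$. It coincides with $\psi$ near $D$ and vanishes outside $U_N=\{t<-N\}$. So it suffices to show that
\begin{equation}\label{equation-goal}
\lim_{N\to\infty}\int_{U_N}|(u+dd^c\psi_N)^n|=0.
\end{equation}
Set $\xi=\partial t/N$. On $X\setminus D$ we have $u+dd^c\psi_N=b_N+w_N$, where
\begin{align*}
b_N&=u+\chi\,dd^c\psi+\tfrac1N\chi'\psi\,\Theta,\\
w_N&=\tfrac{i}{2\pi}\left(\chi''\psi\,\xi\wedge\bar\xi-\chi'\,\xi\wedge\bar\partial\psi-\chi'\,\partial\psi\wedge\bar\xi\right),
\end{align*}
and $\chi,\chi',\chi''$ are evaluated at $-t/N$. The forms $b_N$ are bounded independently of $N$, and $w_N$ is supported in $A_N=\{-2N\leq t\leq-N\}$. A non-zero term in the expansion of $(b_N+w_N)^n$ contains each of $\xi$ and $\bar\xi$ at most once. Hence
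$$
\int_{U_N}|(b_N+w_N)^n|\leq C\int_{U_N}\omega^n+\frac{C}{N^2}\int_{A_N}|\partial t|^2\,\omega^n
$$
with $C$ independent of $N$. The first integral on the right tends to zero, and the second one is $O(N)$ by Lemma \ref{lemma-slab}. This proves \eqref{equation-goal}.
\end{proof}

For closed forms the following consequence is due to Demailly \cite{Dem11}.

\begin{cor}\label{corollary-modification}
Let $\pi:X'\to X$ be a modification between compact manifolds. Then $m_q(X',\pi^*u)=m_q(X,u)$ for every form $u$ and every $q$.
\end{cor}

\begin{proof}
Pulling back potentials gives the inequality $\leq$. If $\pi$ is not an isomorphism, its exceptional locus is a divisor. By Proposition \ref{proposition-cutoff} we can compute $m_q(X',\pi^*u)$ with potentials that vanish near this divisor, and these descend to smooth functions on $X$.
\end{proof}

\begin{proposition}\label{proposition-step}
For every form $u$, every $s\in\R$ and every $q$ we have
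$$
m_q(X,u+s\Theta)\leq m_q(X,u)+n\,|s|\,(\|u\|+|s|\,\|\Theta\|)^{n-1}\mass(D).
$$
\end{proposition}

\begin{proof}
Set $A=\|u\|+|s|\,\|\Theta\|$ and $b=u+sa_R\Theta$, so that $\|b\|\leq A$. Since $r_R^2=0$ we have $(u+s\Theta_R)^n=b^n+ns\,b^{n-1}\wedge r_R$. Diagonalising $b$ with respect to $\omega$ we obtain
\begin{equation}\label{equation-rank-one}
|(u+s\Theta_R)^n|\leq A^n\omega^n+n|s|A^{n-1}\,r_R\wedge\omega^{n-1}.
\end{equation}
Let $\epsilon>0$. By Proposition \ref{proposition-cutoff} there is a form $u'=u+dd^c\varphi'$ such that $M_q(u')<m_q(X,u)+\epsilon$ and $u'=u$ on an open neighbourhood $U$ of $D$. We shrink $U$ so that $A^n\int_U\omega^n<\epsilon$. On $X\setminus U$ the forms $u'+s\Theta_R$ converge uniformly to $u'$, and on $U$ we can use \eqref{equation-rank-one}. By Lemma \ref{lemma-slab} this yields
$$
\limsup_{R\to\infty}M_q(u'+s\Theta_R)\leq m_q(X,u)+2\epsilon+n|s|A^{n-1}\mass(D).
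$$
The left hand side is at least $m_q(X,u+s\Theta)$.
\end{proof}

If $D$ is smooth, the error term can be expressed by Morse integrals on $D$.

\begin{proposition}\label{proposition-sequence}
Let $n\geq2$, and assume that $D$ is a smooth hypersurface. For a form $u$ set
$$
F_q(\tau)=m_q(X,u+\tau\Theta),\qquad G_q(\tau)=m_q(D,(u+\tau\Theta)|_D).
$$
Then for all $a<b$ and all $q$ we have
$$
-n\int_a^bG_{q-1}(\tau)\,d\tau\leq F_q(b)-F_q(a)\leq n\int_a^bG_q(\tau)\,d\tau.
$$
\end{proposition}

The functions $G_q$ are upper semicontinuous and locally bounded, so the integrals make sense.

\begin{proof}
{\em Step 1: the limit of the Morse integrals.} We claim that for every form $u$ and every $s>0$,
\begin{align}
\lim_{R\to\infty}M_q(u+s\Theta_R)&=M_q(u)+n\int_0^sM_q((u+\tau\Theta)|_D)\,d\tau,\label{equation-plus}\\
\lim_{R\to\infty}M_q(u-s\Theta_R)&=M_q(u)+n\int_0^sM_{q-1}((u-\tau\Theta)|_D)\,d\tau.\label{equation-minus}
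\end{align}
We treat both cases at once by allowing $s\neq0$ to have either sign. Fix $N,L\geq1$. For $R>N+L$ we divide $X$ into
$$
X_1=\{t\geq-N\},\qquad X_2=\{L-R\leq t<-N\},\qquad X_3=\{t<L-R\}.
$$
The integral of $[u+s\Theta_R]_q$ over $X_1$ converges to $\int_{X_1}[u]_q$. Since $\rho''(x)\leq e^{-x}$, the estimate \eqref{equation-rank-one} and Lemma \ref{lemma-slab} bound the integral over $X_2$ by
$$
C\int_{\{t<-N\}}\omega^n+Ce^{-L},
$$
with $C$ independent of $R$, $N$ and $L$.

For $X_3$ we use a partition of unity and local coordinates $(z,y)$ in which $D=\{z=0\}$ and $|\sigma|^2=|z|^2e^{-\phi(z,y)}$. Substitute $z=e^{-R/2}\zeta$ in
$$
u+s\Theta_R=u+s\Theta+s\,dd^c\log(1+e^R|\sigma|^2).
$$
When $R\to\infty$, the result converges uniformly for bounded $\zeta$ to
$$
\hat u=p^*(u+s\Theta)|_D+s\,dd^c\rho(\hat t),\qquad \hat t=\log|\zeta|^2-\phi(0,y).
$$
Here $p$ is the projection of the total space of $\sO_X(D)|_D$ onto $D$, and $\hat t$ and $\hat u$ are globally defined on this total space. Therefore the integral over $X_3$ converges to $\int_{\{\hat t<L\}}[\hat u]_q$. Letting $N$ and $L$ tend to infinity we obtain
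$$
\lim_{R\to\infty}M_q(u+s\Theta_R)=M_q(u)+\int[\hat u]_q.
$$
Away from the zero section we have, with $\tau=s(1-\rho'(\hat t))$,
$$
\hat u=p^*(u|_D)+\tau\,p^*(\Theta|_D)+s\rho''(\hat t)\,d\hat t\wedge d^c\hat t.
$$
The first two terms vanish on the vertical line, and the last one vanishes on the complementary hyperplane $\ker\partial\hat t$. Thus the index of $\hat u$ equals that of $(u+\tau\Theta)|_D$ if $s>0$, and exceeds it by one if $s<0$. On a fibre of $p$, the function $\tau$ maps the measure $|s|\rho''(\hat t)\,d\hat t\wedge d^c\hat t$ to the Lebesgue measure of the interval between $0$ and $s$. Integration along the fibres now gives \eqref{equation-plus} and \eqref{equation-minus}.

\medskip

{\em Step 2: the derivative of $F_q$.} Fix $\tau\in\R$ and $g\in C^\infty(D,\R)$, and extend $g$ to a smooth function on $X$. By Proposition \ref{proposition-cutoff} the infimum $F_q(\tau)$ can be computed with potentials whose restriction to $D$ is $g$. Applying Step 1 to the corresponding forms, we get for $s>0$
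\begin{align*}
F_q(\tau+s)&\leq F_q(\tau)+n\int_0^sM_q\big((u+(\tau+x)\Theta)|_D+dd^cg\big)\,dx,\\
F_q(\tau-s)&\leq F_q(\tau)+n\int_0^sM_{q-1}\big((u+(\tau-x)\Theta)|_D+dd^cg\big)\,dx.
\end{align*}
Suppose that $F_q$ is differentiable at $\tau$. We divide by $s$, let $s\to0$ and then take the infimum over $g$ in each inequality. This shows that
$$
-nG_{q-1}(\tau)\leq F_q'(\tau)\leq nG_q(\tau).
$$
By Proposition \ref{proposition-step} the function $F_q$ is locally Lipschitz, so we can integrate these bounds.
\end{proof}

\section{Gauduchon metrics and projective bundles}

In degree zero the infimum has a dual description. It is close in spirit to Lamari's lemma \cite[Lemme 3.3]{Lam99} and to the duality of Lehmann and Xiao between the volumes of divisors and curves \cite{LX16}; compare also \cite{Tos26}.

\begin{lemma}\label{lemma-duality}
Let $n\geq2$, and let $u$ be a form on $X$. Then
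$$
m_0(X,u)^{1/n}=\inf_\gamma\,\max\Big(0,\int_Xu\wedge\gamma^{n-1}\Big),
$$
where $\gamma$ runs over the Gauduchon metrics with $\int_X\gamma^n=1$.
\end{lemma}

\begin{proof}
Given $\gamma$, set $\lambda=\int_Xu\wedge\gamma^{n-1}$ and solve $(u+dd^c\varphi)\wedge\gamma^{n-1}=\lambda\gamma^n$. At a point where $u+dd^c\varphi>0$ we have $\lambda>0$, and $(u+dd^c\varphi)^n\leq\lambda^n\gamma^n$ by the inequality of arithmetic and geometric means. This proves the inequality $\leq$.

The right hand side does not change if we add $dd^c\varphi$ to $u$. So for the converse it suffices to bound it by $(\int_Xf)^{1/n}$ for every smooth volume form $f>[u]_0$. Consider the following condition on a Hermitian metric $\gamma$:
\begin{equation}\label{equation-pointwise}
u\wedge\gamma^{n-1}<(f/\gamma^n)^{1/n}\,\gamma^n.
\end{equation}
In terms of $\Omega=\gamma^{n-1}$, the left hand side is linear and the right hand side is a positive multiple of $(\det\Omega)^{1/n}$. Hence at each point the solutions $\Omega$ form an open convex cone. This cone is not empty. Indeed, if $u>0$ at the point, we take $\gamma=u$. Otherwise we diagonalise $u$ so that its first eigenvalue is at most zero, and take $\Omega=\mathrm{diag}(c,1,\ldots,1)$ with $c\gg0$.

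By a partition of unity, \eqref{equation-pointwise} has a global solution. After a conformal change it is a Gauduchon metric of volume one. Integrating \eqref{equation-pointwise} and using H\"older's inequality we get $\int_Xu\wedge\gamma^{n-1}\leq(\int_Xf)^{1/n}$.
\end{proof}

\begin{lemma}\label{lemma-simultaneous}
Let $X$ be Morse-null, let $u_1,\ldots,u_k$ be closed forms and let $\epsilon>0$. There is a Gauduchon metric $\gamma$ of volume one such that $\int_Xu_i\wedge\gamma^{n-1}\leq\epsilon$ for all $i$.
\end{lemma}

\begin{proof}
Let $S\subset\R^k$ be the set of vectors $(\int_Xu_i\wedge\gamma^{n-1})_i$, where $\gamma$ is Gauduchon of volume one, and set $\delta=\epsilon/(k+1)$. The convex hull of $S$ meets $(-\infty,\delta)^k$. Otherwise a separating hyperplane would give $\lambda_i\geq0$ with $\sum\lambda_i=1$ and $\sum\lambda_ix_i\geq\delta$ on $S$. By Lemma \ref{lemma-duality} this would imply $m_0(X,\sum\lambda_iu_i)\geq\delta^n$, a contradiction.

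By Carath\'eodory's theorem there is thus a convex combination $\Omega=\sum_{j=0}^kc_j\gamma_j^{n-1}$, with $\gamma_j$ Gauduchon of volume one, such that $\int_Xu_i\wedge\Omega<\delta$ for all $i$. Write $\Omega=\gamma^{n-1}$. Since $\Omega\geq c_j\gamma_j^{n-1}$ for every $j$, we have
$$
\Big(\int_X\gamma^n\Big)^{(n-1)/n}\geq\max_jc_j\geq\frac1{k+1}.
$$
We conclude by scaling $\gamma$ to volume one.
\end{proof}

\begin{lemma}\label{lemma-bimeromorphic}
A compact manifold that is bimeromorphic to a Morse-null manifold is Morse-null.
\end{lemma}

\begin{proof}
Let $X$ be Morse-null. Consider first the blow-up $\pi:X'\to X$ of a submanifold of codimension at least two, with exceptional divisor $D$. Choose $\Theta$ negative along the fibres of $\pi|_D$. By the blow-up formula for Bott--Chern cohomology (see \cite{Ste21}), every class on $X'$ is represented by $\pi^*u+s\Theta$ with $u$ closed and $s\in\R$. We apply Proposition \ref{proposition-sequence} to $\pi^*u$. Since $G_{-1}=0$, the function $F_0$ is non-decreasing. For $\tau\geq0$ the form $(\pi^*u+\tau\Theta)|_D$ is nowhere positive definite, so $G_0(\tau)=0$. Hence $F_0(s)\leq F_0(0)$ for every $s$, and $F_0(0)=0$ by Corollary \ref{corollary-modification}. Thus $X'$ is Morse-null.

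If $X'$ is any compact manifold bimeromorphic to $X$, there is a modification $X''\to X'$ such that $X''$ is obtained from $X$ by such blow-ups. Then $X''$ is Morse-null, and so is $X'$ by Corollary \ref{corollary-modification}.
\end{proof}

Let $(V,h)$ be a Hermitian holomorphic vector bundle of rank $r$ on a compact manifold $Y$ of dimension $d\geq1$, with curvature $\Theta_h$. Let $p:P(V)\to Y$ be the projection, and let $\eta_h$ be the induced curvature form of $\sO_{P(V)}(1)$. At the point defined by a unit vector $v$ we have
$$
\eta_h=\omega_{\mathrm{FS}}-p^*\langle\Theta_hv,v\rangle,
$$
where $\omega_{\mathrm{FS}}$ is the Fubini--Study form of the fibre, of volume one, extended by zero on the horizontal space. Given a form $u$ on $Y$ and $\tau>0$, set $b_v=u-\tau\langle\Theta_hv,v\rangle$. Then $p^*u+\tau\eta_h$ is positive definite at $[v]$ if and only if $b_v$ is. Integrating along the fibres, we see that for every continuous top degree form $f$ on $Y$,
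\begin{equation}\label{equation-bundle}
[b_v]_0\leq f\ \mbox{ for all }v\quad\Longrightarrow\quad M_0(p^*u+\tau\eta_h)\leq\binom{d+r-1}{d}\tau^{r-1}\int_Yf.
\end{equation}
The number $m_0(P(V),p^*u+\tau\eta_h)$ does not depend on $h$.

\begin{proposition}\label{proposition-bundle}
If $Y$ is Morse-null, then $m_0(P(V),p^*u+\tau\eta_h)=0$ for every closed form $u$ and every $\tau>0$.
\end{proposition}

\begin{proof}
{\em Step 1: a filtration by subbundles.} Choose a filtration of $V$ by saturated coherent subsheaves that has maximal length. It defines a meromorphic section of a flag bundle, which becomes holomorphic after a modification $\mu:Y'\to Y$ with $Y'$ smooth. Thus $\mu^*V$ has a filtration by subbundles, with quotients $Q_1,\ldots,Q_k$. No $Q_i$ contains a coherent subsheaf of rank strictly between $0$ and $\rk Q_i$. Indeed, the direct image of its preimage in $\mu^*V$ would, after saturation, refine the original filtration.

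By Lemma \ref{lemma-bimeromorphic} the manifold $Y'$ is Morse-null. By Corollary \ref{corollary-modification}, applied to $P(\mu^*V)\to P(V)$, we can therefore assume that $Y'=Y$.

\medskip

{\em Step 2: the choice of the metric.} Let $\epsilon>0$, and let $c_i$ be a form representing $c_1(Q_i)/\rk Q_i$. By Lemma \ref{lemma-simultaneous} there is a Gauduchon metric $\gamma$ of volume one such that
$$
\lambda-\tau\mu_i\leq\epsilon\ \mbox{ for all }i,\qquad\mbox{where }\ \lambda=\int_Yu\wedge\gamma^{d-1},\quad\mu_i=\int_Yc_i\wedge\gamma^{d-1}.
$$
Adding a term $dd^c\varphi$ to $u$ we can assume that $u\wedge\gamma^{d-1}=\lambda\gamma^d$.

By Step 1 the bundles $Q_i$ are stable with respect to $\gamma$. By the theorem of Li and Yau \cite{LY87, LT95}, a stable bundle on a compact Gauduchon manifold has a Hermite--Einstein metric. So we have metrics $h_i$ on $Q_i$ with
$$
\Theta_{h_i}\wedge\gamma^{d-1}=\mu_i\,\gamma^d\,\mathrm{Id}_{Q_i}.
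$$
Choose a smooth splitting $V\simeq\bigoplus Q_i$ of the filtration, numbered so that $Q_1$ is a subbundle, and set $h=\bigoplus\delta^{-2i}h_i$. In unitary frames for $h$, the component of $\bar\partial_V$ from $Q_j$ to $Q_i$, for $i<j$, is $\delta^{j-i}$ times a fixed smooth form. Hence in these frames $\Theta_h$ converges uniformly to $\bigoplus\Theta_{h_i}$ when $\delta\to0$. For small $\delta$ and all unit vectors $v$ we thus have
$$
b_v\wedge\gamma^{d-1}\leq\big(\max_i(\lambda-\tau\mu_i)+\epsilon\big)\gamma^d\leq2\epsilon\,\gamma^d.
$$
The inequality of arithmetic and geometric means gives $[b_v]_0\leq(2\epsilon)^d\gamma^d$. Since $\epsilon$ is arbitrary, the statement follows from \eqref{equation-bundle}.
\end{proof}

We also need to know $m_0$ in two special cases. The first argument follows the approach of Buchdahl and Lamari to compact surfaces \cite{Buc99, Lam99}.

\begin{lemma}\label{lemma-surface}
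A smooth compact surface $Y$ that is not in the class $\sC$ is Morse-null.
\end{lemma}

\begin{proof}
Let $u$ be a closed form, let $\omega$ be a Gauduchon metric and let $\epsilon>0$. By \cite{DP04} the surface has no K\"ahler current, so no current $u-\epsilon\omega+dd^c\varphi$ is positive. By \cite[Lemme 3.3]{Lam99} this means that $\int_Y(u-\epsilon\omega)\wedge\gamma<0$ for some Gauduchon metric $\gamma$. We normalise it by $\int_Y\omega\wedge\gamma=1$. The Gauduchon metric $\gamma'=\gamma+\epsilon\omega$ satisfies $\int_Y\gamma'^2\geq2\epsilon$ and $\int_Yu\wedge\gamma'\leq C\epsilon$, with $C>0$ independent of $\epsilon$. Lemma \ref{lemma-duality} gives $m_0(Y,u)\leq C^2\epsilon/2$.
\end{proof}

\begin{lemma}\label{lemma-lower-volume}
For a Hermitian metric $\omega$, the number $m_0(X,\omega)$ is the infimum of the volumes of the Hermitian metrics $\omega+dd^c\varphi$.
\end{lemma}

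\begin{proof}
The inequality $\leq$ holds by definition. Conversely, let $\psi\in C^\infty(X,\R)$, and let $f>[\omega+dd^c\psi]_0$ be a smooth volume form. By \cite{TW10} there are a constant $c>0$ and a Hermitian metric $\omega+dd^c\varphi$ with $(\omega+dd^c\varphi)^n=cf$. At a maximum of $\varphi-\psi$ we have $0<\omega+dd^c\varphi\leq\omega+dd^c\psi$, so $c<1$. Hence the volume of $\omega+dd^c\varphi$ is less than $\int_Xf$, which can be taken arbitrarily close to $M_0(\omega+dd^c\psi)$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Write $D=\sum_{j=1}^la_jD_j$. Taking the infimum over the representatives of a class $\kappa$ in Proposition \ref{proposition-step}, we find a constant $C$ such that
$$
\htr{q}(X,\kappa+s\{D_j\})\leq\htr{q}(X,\kappa)+n|s|\,(\|\kappa\|+C|s|)^{n-1}\mass(D_j)
$$
for all $\kappa$, $s$ and $j$. We go from $\alpha$ to $\beta$ in $k$ rounds, adding in each round the classes $\frac{a_1}{k}\{D_1\},\ldots,\frac{a_l}{k}\{D_l\}$ one at a time. All intermediate classes lie within distance $O(1/k)$ of the segment from $\alpha$ to $\beta$. Summing the inequalities we obtain
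$$
\htr{q}(X,\beta)-\htr{q}(X,\alpha)\leq n\big(\max(\|\alpha\|,\|\beta\|)+O(1/k)\big)^{n-1}\mass(D).
$$
The estimate follows by letting $k\to\infty$ and exchanging $\alpha$ and $\beta$.

The Lipschitz property follows by choosing a basis of $\DNS_\R(X)$ made of classes of prime divisors. If $X$ is projective then $\DNS_\R(X)=\NS_\R(X)$, and this space equals $H^{1,1}(X,\R)$ when $H^2(X,\sO_X)=0$.
\end{proof}

\begin{remark}
On $\mathbb P^n$ with the Fubini--Study metric of volume one, a hyperplane $H$ has mass one, and $\|a\{H\}\|=a$ and $\htr{0}(\mathbb P^n,a\{H\})=a^n$ for $a>0$. So the constant $n$ cannot be improved.
\end{remark}

The remaining statements rely on a common estimate. Let $Z\subsetneq X$ be an irreducible subvariety of dimension $d\geq1$. Choose a modification $\mu:X'\to X$, with $X'$ smooth, such that the strict transform $Y$ of $Z$ is a submanifold bimeromorphic to $Z$. Let $V$ be its normal bundle, with a Hermitian metric $h$. Let $\pi:X''\to X'$ be the blow-up of $Y$, and let $D=P(V)$ be the preimage of $Y$. (If $Y$ is a hypersurface, then $X''=X'$ and $D=Y$.) Since $\sO_{X''}(-D)|_D=\sO_{P(V)}(1)$, we can choose the curvature form $\Theta$ of $\sO_{X''}(D)$ such that $\Theta|_D=-\eta_h$.

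Let $u$ be a form on $X$, and set $u_Y=(\mu^*u)|_Y$. For a Gauduchon metric $\gamma$ on $X''$ we have $\int_{X''}\Theta\wedge\gamma^{n-1}=\int_D\gamma^{n-1}>0$. So by Lemma \ref{lemma-duality} there is an $s>0$ with $m_0(X'',\pi^*\mu^*u-s\Theta)=0$. Corollary \ref{corollary-modification} and Proposition \ref{proposition-sequence}, applied on $[-s,0]$, now give
\begin{equation}\label{equation-restriction}
m_0(X,u)\leq n\int_0^sm_0\big(P(V),p^*u_Y+\tau\eta_h\big)\,d\tau.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem-subvariety}]
By Lemma \ref{lemma-bimeromorphic} we can assume that the subvariety is different from $X$ and that $Y$ is the resolution above. If $Y$ is Morse-null, then by Proposition \ref{proposition-bundle} the right hand side of \eqref{equation-restriction} vanishes for every closed form $u$. Thus $X$ is Morse-null, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-volume}]
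A resolution of $Z$ is not in the class $\sC$, so its volume function vanishes by \cite{DP04}. By assumption it is therefore Morse-null. Theorem \ref{theorem-subvariety} shows that $\htr{0}=0$ on $X$, and we know that $0\leq\Vol\leq\htr{0}$. If $Z$ is a surface, the assumption holds by Lemma \ref{lemma-surface}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition-positive-volume}]
Since the property is bimeromorphically invariant \cite[Thm.A]{GL22}, it suffices to consider the manifold $Y$ above. We apply \eqref{equation-restriction} to $u=\omega$. Choose a Hermitian metric $\omega'$ on $Y$ such that
$$
u_Y-\tau\langle\Theta_hv,v\rangle\leq\omega'
$$
for all unit vectors $v$ and all $\tau\in[0,s]$. For $\varphi\in C^\infty(Y,\R)$ we can then apply \eqref{equation-bundle} to the form $u_Y+dd^c\varphi$, with $f=[\omega'+dd^c\varphi]_0$. Taking the infimum over $\varphi$ and integrating in $\tau$ we obtain
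$$
m_0(X,\omega)\leq\binom{n}{d}s^{n-d}\,m_0(Y,\omega').
$$
By Lemma \ref{lemma-lower-volume} the left hand side is positive, and by the same lemma $Y$ has the positive volume property.
\end{proof}

\begin{thebibliography}{AGL23}

\bibitem[AGL23]{AGL23} D.~Angella, V.~Guedj and C.~H.~Lu, \emph{Plurisigned hermitian metrics}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[BM97]{BM97} E.~Bierstone and P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem[BGL24]{BGL24} S.~Boucksom, V.~Guedj and C.~H.~Lu, \emph{Volumes of Bott--Chern classes}, arXiv:2406.01090.

\bibitem[Buc99]{Buc99} N.~Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999).

\bibitem[Dem85]{Dem85} J.-P.~Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985).

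\bibitem[Dem10]{Dem10} J.-P.~Demailly, \emph{Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann}, Milan J. Math. 78 (2010); numbering as in arXiv:1003.5067.

\bibitem[Dem11]{Dem11} J.-P.~Demailly, \emph{A converse to the Andreotti--Grauert theorem}, Ann. Fac. Sci. Toulouse Math. 20 (2011).

\bibitem[DP04]{DP04} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[Gau77]{Gau77} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977).

\bibitem[GL22]{GL22} V.~Guedj and C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge--Amp\`ere volumes}, Algebr. Geom. 9 (2022).

\bibitem[Hir75]{Hir75} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).

\bibitem[KT21]{KT21} S.~Ko{\l}odziej and V.~Tosatti, \emph{Morse-type integrals on non-K\"ahler manifolds}, Pure Appl. Math. Q. 17 (2021).

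\bibitem[K\"ur06]{Kur06} A.~K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. 128 (2006).

\bibitem[Lam99]{Lam99} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

\bibitem[LX16]{LX16} B.~Lehmann and J.~Xiao, \emph{Convexity and Zariski decomposition structure}, Geom. Funct. Anal. 26 (2016).

\bibitem[LY87]{LY87} J.~Li and S.-T.~Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in: Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[LT95]{LT95} M.~L\"ubke and A.~Teleman, \emph{The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

\bibitem[Mic82]{Mic82} M.~L.~Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982).

\bibitem[Ste21]{Ste21} J.~Stelzig, \emph{The double complex of a blow-up}, Int. Math. Res. Not. (2021).

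\bibitem[Tos26]{Tos26} V.~Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[TW10]{TW10} V.~Tosatti and B.~Weinkove, \emph{The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).

\bibitem[XZ26]{XZ26} M.~Xia and K.~Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

\end{thebibliography}

\end{document}
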